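# ABEL MAPS AND INFINITELY NEAR POINTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We measure how much of the compactified Jacobian of an integral curve is missed by the Abel map of bidegree $(n+k,k)$. Esteves, Gagné, and Kleiman used the case $k=1$ to single out, among Gorenstein curves, those having only double points. We treat every $k$, and sheaves of every rank, in any characteristic. First we describe the sheaves on a locally planar curve by means of towers of Grassmann bundles. Second we obtain the exact dimension of the complement of each Abel image, as a function of the multiplicities of the infinitely near points. Third we show that these dimensions, in turn, detect planarity and determine all the multiplicities. Finally, we show that the Abel map of a locally planar curve is surjective in codimension one exactly when no multiplicity exceeds $k+1$, and that planarity is the optimal local hypothesis.

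## 1. Introduction

Fix an algebraically closed field $\Bbbk$ of any characteristic. Over it, fix an integral projective curve $C$ of arithmetic genus $g$ and geometric genus $g-\delta$. Write $J^n$ for the scheme of invertible sheaves of degree $n$, and $\bar J^n$ for that of torsion-free sheaves of rank 1 and degree $n$. For each $k\ge0$, there is an *Abel map*,
$$J^{n+k}\times\operatorname{Hilb}^k_C\to\bar J^n,\qquad(\mathcal L,\mathcal I)\mapsto\mathcal L\otimes\mathcal I .$$
Denote its image by $V_k$.

For Gorenstein $C$, Esteves, Gagné, and Kleiman [6] proved that this map is smooth. They deduced that the $V_k$ form an open filtration running from $V_0=J^n$ to $V_\delta=\bar J^n$, and they identified the complements as images of presentation schemes. Their final theorem [6, (6.7), (6.8)] draws these tools together: a Gorenstein curve has no point of multiplicity above 2 if and only if
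$$\dim(\bar J^n-V_1)\le g-2.$$
This bound is needed in their proof of autoduality [7].

We'll find the dimension of $\bar J^n-V_k$ for every $k$ whenever $C$ is *locally planar*, that is, of embedding dimension at most 2 everywhere. Let $m_1,\dots,m_s$ be the multiplicities of the singular points of $C$, the infinitely near ones included. For a partition $\lambda$, let $\lambda'$ be its transpose, and set $b(\lambda):=\sum(i-1)\lambda_i$. Corollary (5.2) asserts that, for $0\le k<\delta$,
$$\dim(\bar J^n-V_k)=g-\min\Big\{\sum_p b(\lambda_p)\ \Big|\ \lambda_p\vdash m_p,\ \ \sum_p b(\lambda_p')<\delta-k\Big\}.$$
So the number of branches plays no role, nor does the way in which the points lie over one another.

For example, suppose the only singularity is a quadruple point that one blowup resolves. Then the complements of $V_0,\dots,V_5$ have codimensions $1,1,1,2,3,6$. For two triple points, distinct or infinitely near, the codimensions are $1,1,2,2,4,6$.

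The formula is the case $r=1$ of our main result, Theorem (5.1), which concerns torsion-free sheaves of any rank $r$. There, $V_k$ is the set of sheaves that embed with colength $k$ in a vector bundle. The theorem asserts that both the stratum $V_k-V_{k-1}$ and the complement of $V_{k-1}$ have codimension
$$\min\big\{\tfrac12|\nu|^2\ \big|\ \operatorname{ht}\nu\ge k\big\}.$$
Here $\nu$ runs over the vectors, with all coordinates at least $-r$, in the root lattice of type $A_{m_1-1}\times\dots\times A_{m_s-1}$, and $\operatorname{ht}$ is the usual height. Conversely, Theorem (6.3) asserts that an arbitrary integral curve having these codimensions is locally planar, with precisely the multiplicities $m_1,\dots,m_s$.

The highest root of $A_{m-1}$ has height $m-1$. So, on a locally planar curve, the complement of $V_k$ has codimension at least 2 if and only if all multiplicities are at most $k+1$. Theorem (6.2) gives the exact range of this criterion. It holds for all integral curves if and only if $k\le1$; in particular, [6, (6.8)] needs no Gorenstein hypothesis. It holds for all Gorenstein curves if and only if $k\le2$. Moreover, it fails for some $k$ as soon as any one nonplanar singularity type is admitted. We do not obtain a formula for the dimensions on nonplanar curves.

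Here is how these results relate to other work. For a locally planar curve, $\bar J^n$ is irreducible [1], [14], and Rego extended this fact to higher rank [15]. Rego [14] also showed that a point of multiplicity $e$ contributes $e-1$ components to $\bar J^n-J^n$. His result is the precedent for the codimension-one part of ours; Corollary (5.4) extends his count to all $k$ and $r$.

More recently, the local form of the filtration $V_k$ has been studied by Cherednik and Philipp [4], and, as the "gap filtration," by Kivinen and Trinh [10]. For the branches $y^a=x^b$, the strata are paved by affine cells; see Gorsky and Mazin [8] for rank 1, and Huang, Jiang, and Oblomkov [9] for any rank. For $y^m=x^{m+1}$ in rank 1, our problem thus becomes an extremal problem on Dyck paths, akin to those in [2].

The closest work is Oblomkov's [12]. For a unibranch planar singularity, he proved that the class of each local stratum in the Grothendieck ring is a polynomial in the class of the affine line, depending only on the rank and the multiplicities. He computed these polynomials by a recursion, and by elliptic Hall operators. Theorem (5.1) gives their degrees in closed form, and it applies equally to singularities with several branches. Its proof is independent of [12].

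In outline, the proof runs as follows. We factor each blowup into steps, each of which amounts to choosing a point of a Grassmannian. Thus we extend, to points of any multiplicity, the $\mathbf P^1$-bundle that [6, (6.3)] attaches to a double point. We get a decomposition into pieces of known dimension, and so an upper bound. However, many of the pieces are empty. To see that the bound is attained, we pass to the Quot schemes of the conductor subscheme, as Cherednik [3] does in counting points. These schemes are proper, so their dimensions are semicontinuous when the infinitely near points are pulled apart. It remains to treat an ordinary multiple point, and there we write down the required modules.

Section 2 reduces the problem to one about lattices. Section 3 builds the towers of Grassmann bundles. Section 4 treats ordinary points and the deformation to them. Section 5 proves the dimension formula, and Section 6 treats arbitrary integral curves.

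## 2. Abel maps

(2.1) *Sheaves of rank $r$.* From now on, fix $r\ge1$. Let $\ell$ denote length, which here is dimension over $\Bbbk$. Let $\mathcal T^n$ be the stack of torsion-free sheaves $\mathcal K$ of rank $r$ on $C$ such that $\chi(\mathcal K)-r\chi(\mathcal O_C)=n$. It is algebraic and locally of finite type. The locally free sheaves form a smooth open substack of dimension $r^2(g-1)$. For a locally constructible subset $X$ of $\mathcal T^n$, set
$$\operatorname{cod}X:=r^2(g-1)-\dim X,\qquad \operatorname{cod}\emptyset:=\infty .$$
If $r=1$, then $\mathcal T^n$ is a $\mathbf G_m$-gerbe over $\bar J^n$, and $g-\operatorname{cod}X$ is the dimension of the image of $X$ in $\bar J^n$.

Consider the pairs $\mathcal K\subset\mathcal E$ where $\mathcal K\in\mathcal T^n$, where $\mathcal E$ is locally free, and where $\ell(\mathcal E/\mathcal K)=k$. The *Abel map of degree $k$* sends a pair to $\mathcal K$. It is of finite type. Let $V_k\subset\mathcal T^n$ be its image, and set $V_{-1}:=\emptyset$. Enlarging $\mathcal E$ at a simple point shows that $V_k\subset V_{k+1}$. For $r=1$, we recover the sets in the introduction.

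(2.2) *Lattices.* Let $A$ be the product of the completed local rings of $C$ at its singular points. Let $\bar A$ be the normalization of $A$, and $\mathfrak c$ the conductor. Set
$$Y:=\operatorname{Spec}(A/\mathfrak c)\quad\text{and}\quad G:=\mathrm{GL}_r(\bar A/\mathfrak c).$$
Then $\ell(\bar A/A)=\delta$. Any finite collection of reduced curve singularities occurs as the collection of all the singularities of some $C$: simply pinch $\mathbf P^1$, as in [16, Ch. IV].

Let $P$ be the set of $A$-submodules $M\subset\bar A^r$ such that $\bar AM=\bar A^r$. Each $M$ contains $\mathfrak cM=\mathfrak c\bar A^r$; hence $G$ acts on $P$. At each maximal ideal of $\bar A$, the module $M$ maps onto the fiber $\Bbbk^r$. So $r$ general elements of $M$ form a basis of $\bar A^r$, and they span a free $A$-submodule of colength $r\delta$ in $\bar A^r$. Any free $A$-submodule $F\subset M$ of rank $r$ has colength at least $\ell(\bar AF/F)=r\delta$ in $\bar A^r$. Therefore the *defect*,
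$$\operatorname{def}M:=r\delta-\ell(\bar A^r/M),$$
is the least colength of a free submodule of $M$. It lies between $0$ and $r\delta$. Let $P_k\subset P$ be the set of modules of defect $k$. It is locally closed in a Grassmannian of subspaces of $(\bar A/\mathfrak c)^r$.

Given $\mathcal M\in\mathcal T^n$, the product of its completed stalks at the singular points is isomorphic to a member of $P$, which is unique up to the action of $G$. So a $G$-stable subset $W\subset P$ defines a subset $X^n_W\subset\mathcal T^n$.

In rank 1, the next two lemmas are essentially contained in [6, (3.5), (4.3), (4.9)].

**Lemma (2.3).** *Let $W\subset P_k$ be constructible and $G$-stable. Then $X^n_W$ is locally constructible, and*
$$\operatorname{cod}X^n_W=r^2\delta-\dim W.$$
*If $W$ is irreducible, then so is $X^n_W$.*

**Proof.** Let $\varphi\colon\bar C\to C$ be the normalization. Let $\mathcal B$ be the stack of pairs $(\mathcal F,\alpha)$, where $\mathcal F$ is a vector bundle of rank $r$ and degree $n-k$ on $\bar C$, and $\alpha$ trivializes $\mathcal F$ on $\operatorname{Spec}(\bar A/\mathfrak c)$. Then $\mathcal B$ is a $G$-torsor over the stack of such bundles. So it is smooth and irreducible, of dimension $r^2(g-\delta-1)+\dim G$. Form the map
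$$\mathcal B\times P_k\to\mathcal T^n,\qquad(\mathcal F,\alpha,M)\mapsto\operatorname{Ker}(\varphi_*\mathcal F\to\bar A^r/M).$$
It is representable and of finite type.

Consider its fiber over a sheaf $\mathcal M$ of defect $k$. There, $\mathcal F$ is canonically the quotient of $\varphi^*\mathcal M$ by its torsion; the trivialization $\alpha$ is arbitrary; and $\alpha$ determines $M$. So $G$ acts simply transitively on the closed points of the fiber. Thus $\mathcal B\times W$ maps onto $X^n_W$ with fibers of dimension $\dim G$. All three assertions follow.

**Lemma (2.4).** *Assume $C$ is Gorenstein. Then $\mathcal K\mapsto\mathcal Hom(\mathcal K,\mathcal O_C)$ defines an isomorphism $\mathcal T^n\to\mathcal T^{-n}$, which carries $V_k-V_{k-1}$ onto $X^{-n}_{P_k}$. In particular, $V_{r\delta}=\mathcal T^n$.*

**Proof.** On a Gorenstein curve, a torsion-free sheaf $\mathcal K$ is reflexive, and $\mathcal Ext^1(\mathcal K,\mathcal O_C)=0$. So dualizing is an involution that respects flat families and preserves colengths. Hence $\mathcal K\in V_k$ if and only if its dual has a locally free subsheaf of colength $k$. The colength of such a subsheaf can always be raised, by shrinking the subsheaf at a simple point. So, by (2.2), the condition is that the dual have defect at most $k$. The lemma follows.

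The next lemma is the dimension-theoretic counterpart of a point-counting identity of Cherednik's [3].

**Lemma (2.5).** *Assume $C$ is Gorenstein. Then, for $0\le k\le r\delta$,*
$$r^2\delta-\dim P_k=rk-\dim\operatorname{Quot}^k(\mathcal O_Y^r).$$

**Proof.** Since $A$ is Gorenstein, the $A$-module $\bar A/A=\operatorname{Ext}^1_A(A/\mathfrak c,A)$ is the $\Bbbk$-dual of $A/\mathfrak c$. In particular, $\ell(A/\mathfrak c)=\delta$ and $\dim G=2r^2\delta$.

Let $I\subset P_k\times G$ be the set of pairs $(M,u)$ such that the columns of $u$ lie in $M/\mathfrak c\bar A^r$. By (2.2), the fiber of $I$ over $M$ is a nonempty open subset of $(M/\mathfrak c\bar A^r)^r$. So it has dimension $r(r\delta+k)$.

On the other hand, $(M,u)\mapsto(u^{-1}M,u)$ identifies $I$ with $H\times G$, where $H$ is the variety of submodules of length $k$ in $(\bar A/A)^r$. By duality, $H$ is the reduction of $\operatorname{Quot}^k(\mathcal O_Y^r)$. Thus
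$$\dim P_k+r^2\delta+rk=\dim\operatorname{Quot}^k(\mathcal O_Y^r)+2r^2\delta,$$
which is the assertion.

## 3. Blowups

(3.1) *Infinitely near points.* In Sections 3 to 5, assume $C$ is locally planar. It is then Gorenstein.

Let $(R,\mathfrak m)$ be a complete reduced planar curve singularity of multiplicity $m\ge2$. In suitable coordinates, $R=\Bbbk[[x]][y]/(f)$, where $f\in(x,y)^m$ is monic of degree $m$ in $y$. So $z:=y/x$ satisfies a monic equation of degree $m$ over $\Bbbk[[x]]$. The blowup of $R$ is $R':=R[z]$, and
$$R'=\bigoplus_{i<m}\Bbbk[[x]]z^i,\qquad R=\bigoplus_{i<m}\Bbbk[[x]]x^iz^i.$$
Hence $\ell(R'/R)=\binom m2$, and $\mathfrak m^{m-1}R'=x^{m-1}R'\subset R$. The local factors of $R'$ are planar, and of multiplicity at most $m$.

Blowing up one singular point at a time, we get a chain,
$$A=A_1\subset A_2\subset\dots\subset A_{s+1}=\bar A.$$
Let $\mathfrak m_p\subset A_p$ be the maximal ideal blown up at the $p$th step, and $m_p\ge2$ its multiplicity. Call $\mathbf m:=(m_1,\dots,m_s)$ the *multiplicity list* of $C$; it is well defined up to order. By the preceding paragraph,
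$$\delta=\sum_p\binom{m_p}2\quad\text{and}\quad\Big(\prod_p\mathfrak m_p^{m_p-1}\Big)\bar A\subset\mathfrak c.\tag{3.1.1}$$

(3.2) *Types.* Given $m\ge2$, set
$$\Lambda_m:=\Big\{\nu=(\nu_0,\dots,\nu_{m-1})\in\mathbf Z^m\ \Big|\ \sum\nu_i=0\text{ and all }\nu_i\ge-r\Big\},$$
$$q(\nu):=\tfrac12\sum\nu_i^2,\qquad\operatorname{ht}\nu:=-\sum i\nu_i.$$
Let $\epsilon_0,\dots,\epsilon_{m-1}$ be the standard basis of $\mathbf Z^m$. The integers $a_i:=\nu_i+r$ are nonnegative, their sum is $rm$, and
$$\sum ia_i=r\binom m2-\operatorname{ht}\nu,\qquad\sum_{i<j}a_ia_j=r^2\binom m2-q(\nu).\tag{3.2.1}$$

For any finite list $\mathbf m$ of integers $m_p\ge2$, set $\Lambda_{\mathbf m}:=\prod\Lambda_{m_p}$. Write its elements as $\nu=(\nu^1,\dots,\nu^s)$, and extend $q$ and $\operatorname{ht}$ additively. For $k\ge0$, define
$$c_{\mathbf m}(k):=\min\{\,q(\nu)\mid\nu\in\Lambda_{\mathbf m},\ \operatorname{ht}\nu\ge k\,\}.\tag{3.2.2}$$
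This function is nondecreasing. By (3.2.1), it is finite exactly for $k\le r\sum\binom{m_p}2$.

Let $R$ be as in (3.1), and $K$ its total ring of fractions. By an *$R$-lattice*, we'll mean a finitely generated $R$-submodule $M\subset K^r$ that spans $K^r$. Set
$$h_i:=\ell(\mathfrak m^iM/\mathfrak m^{i+1}M),\quad h_{-1}:=0,\quad a_i:=h_i-h_{i-1}.$$
Call $(a_0-r,\dots,a_{m-1}-r)$ the *type* of $M$. For example, a free lattice has type $0$.

The inequalities $a_i\ge0$ in Part (3) below are a case of a theorem of Puthenpurakal's [13].

**Lemma (3.3).** *For an $R$-lattice $N$, set*
$$N^+:=N+zN,\qquad N^-:=\{v\in N\mid zv\in N\},\qquad\mu(N):=\ell(N/\mathfrak mN).$$

(1) *We have $xN\subset N^-$ and $\ell(N^-/xN)=\mu(N)=rm-\ell(N^+/N)$.*

(2) *The lattices $L$ with $L^+=N$ are precisely the $\Bbbk$-subspaces $L$ such that $xN\subset L\subset N^-$ and $L+zL$ maps onto $N/\mathfrak mN$. For these, $\mu(L)=\ell(L/xN)$.*

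(3) *The type $\nu$ of any lattice $M$ lies in $\Lambda_m$, and $\ell(R'M/M)=r\binom m2-\operatorname{ht}\nu$.*

**Proof.** Every lattice is free of rank $rm$ over $\Bbbk[[x]]$, and $\mathfrak mN=xN^+$. Hence
$$\mu(N)=\ell(N^+/xN^+)-\ell(N^+/N)=rm-\ell(N^+/N).$$
Since $xz=y$, we have $xN\subset N^-$. Multiplication by $z$ induces an isomorphism $N/N^-\to N^+/N$. Thus (1) holds.

Suppose $L^+=N$. Then $L\subset N^-$, and $xN=\mathfrak mL\subset L$. So $L$ satisfies the conditions in (2), and $\mu(L)=\ell(L/xN)$. Conversely, let $L$ be a subspace with $xN\subset L\subset N^-$. Then $L$ is an $R$-module, because
$$\mathfrak mN^-=xN^-+xzN^-\subset xN.$$
Moreover, $\mathfrak mN=xN+zxN\subset L^+\subset N$. So $L^+=N$ if and only if $L^+$ maps onto $N/\mathfrak mN$. Thus (2) holds.

Set $M_i:=x^{-i}\mathfrak m^iM$. Then
$$M_0=M,\qquad M_{i+1}=M_i^+,\qquad M_{m-1}=R'M=M_m,\qquad\mu(M_i)=h_i.\tag{3.3.1}$$
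By (1), $h_{m-1}=rm$. By (1) and (2), $h_i\le h_{i+1}$. So $\nu\in\Lambda_m$. Finally, (1) yields
$$\ell(R'M/M)=\sum_{i=0}^{m-2}(rm-h_i)=\sum ja_j.$$
So (3) follows from (3.2.1).

For $\nu\in\Lambda_{\mathbf m}$, let $P^\nu$ be the set of $M\in P$ such that, for every $p$, the component of $A_pM$ at $\mathfrak m_p$ has type $\nu^p$. This set is $G$-stable, since $\mathrm{GL}_r(\bar A)$ maps onto $G$.

**Theorem (3.4).** *The variety $P_k$ is the disjoint union of the $P^\nu$ with $\operatorname{ht}\nu=k$. Each nonempty $P^\nu$ is the image of an injective morphism, whose source is obtained from a point by repeatedly passing to an open subset of a Grassmann bundle. It is constructible and irreducible, and*
$$\dim P^\nu=r^2\delta-q(\nu).$$

**Proof.** Let $M\in P$. By Part (3) of Lemma (3.3), $M$ lies in exactly one $P^\nu$, and by (3.1.1),
$$\ell(\bar A^r/M)=\sum_p\ell(A_{p+1}M/A_pM)=r\delta-\operatorname{ht}\nu.$$
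So the first assertion holds.

Fix $p$. Let $R$ be the factor of $A_p$ at $\mathfrak m_p$, and use the notation of (3.1). An $A_p$-module is the product of its components. In this paragraph and the next, only the $R$-component will be altered, and we suppress the others. Let $W$ be a smooth variety that parameterizes, without repetition, a family of $A_p$-modules $N\in P$ of constant colength and with $\mu(N)$ equal to a constant $h$. Work in the finite-dimensional space $\bar A^r/x\mathfrak c\bar A^r$, on which $x$ and $z$ act. There, the spaces $xN$, $\mathfrak mN$, and $N^-$ are fiberwise images or kernels of maps of vector bundles on $W$. Their dimensions are constant by Part (1) of Lemma (3.3). So they form subbundles, and the $N^-/xN$ form a vector bundle of rank $h$.

Given $h'\le h$, form the Grassmann bundle of subspaces $L/xN\subset N^-/xN$ of dimension $h'$. Let $W'$ be the open subset where the map
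$$(L/xN)^2\to N/\mathfrak mN,\qquad(v,v')\mapsto v+zv',$$
is surjective. By Part (2) of Lemma (3.3), $W'$ parameterizes the lattices $L$ such that $\mu(L)=h'$ and $L^+$ belongs to the given family. There is no repetition, as $L$ determines $N=L^+$. The relative dimension of $W'/W$ is $h'(h-h')$.

Now start with a family of $A_{p+1}$-modules; for these, $\mu=rm$. Set $a_i:=\nu^p_i+r$ and $h_i:=a_0+\dots+a_i$. Perform the construction $m-1$ times, with $h'=h_{m-2},\dots,h_0$ in turn. By (3.3.1), the result parameterizes the $A_p$-modules $L$ of type $\nu^p$ at $\mathfrak m_p$ such that $A_{p+1}L$ lies in the initial family. By (3.2.1), the total relative dimension is
$$\sum_{i=0}^{m-2}h_ia_{i+1}=\sum_{i<j}a_ia_j=r^2\binom{m_p}2-q(\nu^p).$$

Begin with the single module $\bar A^r$, and carry out this process for $p=s,\dots,1$. We end with a variety mapping bijectively onto $P^\nu$. If nonempty, it is irreducible, and its dimension is $r^2\delta-q(\nu)$ by (3.1.1). The theorem follows.

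**Remark (3.5).** For $r=1$ and $m_p=2$, the only Grassmann bundle of positive relative dimension that occurs is the $\mathbf P^1$-bundle of [6, (6.3)], in local form. Similar Grassmann bundles arise in the study of the subspaces $U$ of a vector space with an operator $z$ for which the dimensions of $U+zU+\dots+z^iU$ are prescribed; see [12, §1.4] and the references in [12, §1.6].

## 4. Ordinary multiple points

(4.1) *Covers.* Set $B:=\Bbbk[[x,y]]$. Fix a set $\Sigma$ of $m\ge2$ pairwise nonproportional linear forms, none proportional to $x$. For $D\subset\Sigma$, let $f_D$ be the product of the members of $D$, and set $R_D:=B/(f_D)$. Set $R:=R_\Sigma$.

For a finitely generated $B$-module $N$, set
$$a(N):=(1-T)\sum_i\ell(\mathfrak m^iN/\mathfrak m^{i+1}N)\,T^i,\qquad \mathfrak m:=(x,y).$$
Then $a(R_D)=1+T+\dots+T^{|D|-1}$.

By a *cover*, we'll mean a list of nonempty subsets of $\Sigma$, with repetition allowed, such that each element of $\Sigma$ lies in exactly $r$ of them. The direct sum of the corresponding $R_D$ is torsion-free of rank $r$ on each branch. So it is isomorphic to an $R$-lattice. Its type $\nu$, which we'll call the type of the cover, is given by
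$$\nu_i+r=\#\{\text{members }D\text{ such that }|D|>i\}.\tag{4.1.1}$$

**Lemma (4.2).** *Let $\nu\in\Lambda_m$ and $0\le k\le\operatorname{ht}\nu$. Then there is an $R$-lattice whose type $\nu'$ satisfies $\operatorname{ht}\nu'=k$ and $q(\nu')\le q(\nu)$.*

**Proof.** Sorting the $\nu_i$ into decreasing order preserves $q$ and does not lower $\operatorname{ht}$. So we may assume that the $\nu_i+r$ form a partition of $rm$. The parts of its transpose are at most $m$. Write out $\Sigma$ in a fixed order $r$ times, and cut the resulting sequence into segments whose lengths are these parts. The segments form a cover of type $\nu$. Hence it suffices to treat the types of covers, and we do so by induction on $\operatorname{ht}\nu-k$.

If $\operatorname{ht}\nu=k$, take $\nu':=\nu$. Otherwise, $\nu\ne0$. Then the cover is not totally ordered by inclusion. Indeed, if it were, then an element of its smallest member would lie in every member. So there would be just $r$ members, all equal to $\Sigma$, and $\nu$ would vanish.

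So choose two incomparable members $D$ and $E$, with $d:=|D|\ge d':=|E|$. Choose $l\in E-D$, and note that $d\le m-1$. For $d'-1\le i\le d-1$, set
$$\nu(i):=\nu-\epsilon_i+\epsilon_d.$$
Since $D$ is a member, (4.1.1) yields $\nu_i-\nu_d\ge1$. Hence
$$\operatorname{ht}\nu(i)=\operatorname{ht}\nu-(d-i),\qquad q(\nu(i))=q(\nu)-(\nu_i-\nu_d)+1\le q(\nu).$$
Move $l$ from $E$ to $D$, discarding $E$ if it becomes empty. We get a cover of type $\nu(d'-1)$. If its height is at least $k$, then induction applies. If not, then $k=\operatorname{ht}\nu(i)$ for some $i$ with $d'\le i\le d-1$. So it remains to produce a lattice of type $\nu(i)$ for such an $i$.

Set $w:=f_E/l$ and $j:=i-d'+1\ge1$. Then $x^jw$ has degree $i$. Let $U\subset B^2$ be generated by $(0,f_E)$ and $(f_D,x^jw)$, and set $N:=B^2/U$. There is an exact sequence,
$$0\to R_E\to N\to R_D\to0.$$
Moreover, $f_{D\cup E}$ kills $N$. Indeed, it plainly kills the second generator; it kills the first because $l$ divides $f_{E-D}$, and so $f_E$ divides $f_{E-D}x^jw$. Thus $N$ is a torsion-free $R$-module having the same rank on each branch as $R_D\oplus R_E$.

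To find $a(N)$, compare $U$ with
$$U_0:=(lf_D)\oplus w\,(l,x^j)\subset B^2.$$
Note that $(lf_D,0)\in U$ and that $B=\Bbbk[[x]]\oplus lB$. So the elements of $U_0$ and of $U$ are, respectively, the vectors
$$v_0=\big(\gamma lf_D,\ (\beta x^j+\alpha l)w\big)\quad\text{and}\quad v=v_0+(\beta f_D,0),$$
where $\alpha,\gamma\in B$ and $\beta\in\Bbbk[[x]]$. If $\beta\ne0$, then $\beta x^j+\alpha l$ has order at most $\operatorname{ord}\beta+j$, as we see on reducing modulo $l$. Hence
$$\operatorname{ord}v_0\le\operatorname{ord}\beta+i<\operatorname{ord}\beta+d=\operatorname{ord}(\beta f_D).$$
So $v$ and $v_0$ always have the same initial form. Therefore $N$ and $B^2/U_0$ have the same associated graded module, and
$$a(N)=(1+\dots+T^d)+(1+\dots+T^{d'-1}-T^i)=a(R_D\oplus R_E)-T^i+T^d.$$
In the direct sum attached to the cover, replace $R_D\oplus R_E$ by $N$. The result has type $\nu(i)$, as required.

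**Corollary (4.3).** *Set $Z_m:=\operatorname{Spec}\big(\Bbbk[x,y]/(x,y)^{m-1}\big)$. If $\nu\in\Lambda_m$ and $0\le k\le\operatorname{ht}\nu$, then*
$$\dim\operatorname{Quot}^k(\mathcal O_{Z_m}^r)\ge rk-q(\nu).$$

**Proof.** Take a curve with $A=R$. By (3.1.1), $\mathfrak m^{m-1}\subset\mathfrak c$. Both ideals have colength $\delta=\binom m2$; so $Y=Z_m$. The lattice in Lemma (4.2) is isomorphic to a member of $P$. Hence Theorem (3.4) yields $\dim P_k\ge r^2\delta-q(\nu)$. Now apply Lemma (2.5).

Return to an arbitrary locally planar $C$. The idea of separating its infinitely near points goes back to Scott; see [5]. We need it only for the conductor subscheme.

**Proposition (4.4).** *There is a finite flat scheme $\mathcal Z$ over $\Delta:=\operatorname{Spec}\Bbbk[[t]]$ whose closed fiber is $Y$, and whose generic fiber is $\big(\coprod_pZ_{m_p}\big)\otimes\Bbbk((t))$.*

**Proof.** We may treat the singular points one at a time. So assume there is only one, say $Q$. Embed a neighborhood of $Q$ in a smooth surface $S_1$. The chain in (3.1) is induced by blowups $S_{p+1}\to S_p$ at points $Q_p$, and the strict transform of the curve in $S_{s+1}$ is its normalization.

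Set $\mathcal S_1:=S_1\times\Delta$. Suppose $\mathcal S_p$ has been constructed, smooth over $\Delta$ and with closed fiber $S_p$. Choose a section $\sigma_p$ through $Q_p$ that is not contained in the exceptional locus of $\mathcal S_p\to\mathcal S_1$. One exists: the completed local ring at $Q_p$ has the form $\Bbbk[[t,u,v]]$, and a nonzero series cannot vanish under every substitution of elements of $t\Bbbk[[t]]$ for $u$ and $v$. Let $\mathcal S_{p+1}$ be the blowup along $\sigma_p$. It is smooth over $\Delta$, with closed fiber $S_{p+1}$. Let $\mathcal D_p$ be the pullback of its exceptional divisor to $\mathcal S_{s+1}$. As no center is contained in an earlier exceptional divisor, the $\mathcal D_p$ are distinct prime divisors.

The $\sigma_p$ define distinct rational points on the generic fiber of $\mathcal S_1$. At the $p$th point, take the subscheme defined by the $(m_p-1)$th power of the maximal ideal. Let $\mathcal Z\subset\mathcal S_1$ be the scheme-theoretic closure of the union of these subschemes. Then $\mathcal Z$ is flat over $\Delta$. It is supported on finitely many sections through $Q$; so it is finite. By (3.1.1), its closed fiber $\mathcal Z_0$ has length $\delta$.

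Let $f$ be a germ at $Q$ in the ideal of $\mathcal Z$. Its pullback to $\mathcal S_{s+1}$ vanishes to order at least $m_p-1$ along $\mathcal D_p$, since this order may be computed on the generic fiber. So the pullback lies in the ideal of $\sum(m_p-1)\mathcal D_p$. On the normalization of the curve, the ideal of $\mathcal D_p$ generates $\mathfrak m_p\bar A$. Hence the image of $f$ in $A$ lies in $\mathfrak c$ by (3.1.1). Thus $Y\subset\mathcal Z_0$. Since $C$ is Gorenstein, $Y$ too has length $\delta$. So $Y=\mathcal Z_0$.

## 5. The dimension formula

**Theorem (5.1).** *Let $C$ be a locally planar integral projective curve with multiplicity list $\mathbf m$. Fix any rank $r\ge1$ and any degree $n$, and define $c_{\mathbf m}$ by (3.2.2). Then, for every $k\ge0$,*
$$\operatorname{cod}(V_k-V_{k-1})=\operatorname{cod}(\mathcal T^n-V_{k-1})=c_{\mathbf m}(k).$$
*Moreover, for $k\le r\delta$,*
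$$\dim P_k=r^2\delta-c_{\mathbf m}(k)\quad\text{and}\quad\dim\operatorname{Quot}^k(\mathcal O_Y^r)=rk-c_{\mathbf m}(k).$$

**Proof.** If $k>r\delta$, then both sets are empty by Lemma (2.4), and $c_{\mathbf m}(k)=\infty$. So assume $k\le r\delta$. Theorem (3.4) yields
$$\dim P_k\le r^2\delta-c_{\mathbf m}(k).\tag{5.1.1}$$

Choose $\nu$ with $\operatorname{ht}\nu\ge k$ and $q(\nu)=c_{\mathbf m}(k)$. No $\nu^p$ has negative height, since otherwise we could lower $q$ by replacing $\nu^p$ by $0$. So we can write $k=\sum k_p$ with $0\le k_p\le\operatorname{ht}\nu^p$.

Take $\mathcal Z$ as in Proposition (4.4), and form the relative Quot scheme of quotients of $\mathcal O_{\mathcal Z}^r$ of length $k$. It is projective over $\Delta$. Its closed fiber is $\operatorname{Quot}^k(\mathcal O_Y^r)$. Its generic fiber contains
$$\Big(\prod_p\operatorname{Quot}^{k_p}(\mathcal O^r_{Z_{m_p}})\Big)\otimes\Bbbk((t)).$$
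For a proper map, the dimension of the fibers is upper semicontinuous on the base. So Corollary (4.3) yields
$$\dim\operatorname{Quot}^k(\mathcal O_Y^r)\ge\sum_p\big(rk_p-q(\nu^p)\big)=rk-c_{\mathbf m}(k).\tag{5.1.2}$$

By Lemma (2.5), the inequalities (5.1.1) and (5.1.2) are opposite to each other. Hence both are equalities. Lemmas (2.3) and (2.4) now give $\operatorname{cod}(V_k-V_{k-1})=c_{\mathbf m}(k)$. Finally, $\mathcal T^n-V_{k-1}$ is the union of the $V_j-V_{j-1}$ for $k\le j\le r\delta$, and $c_{\mathbf m}$ is nondecreasing. So this union has the same codimension.

**Corollary (5.2).** *Take $r=1$, and let $0\le i,j\le\delta$.*

(1) *We have*
$$c_{\mathbf m}(\delta-i)=\min\Big\{\sum b(\lambda_p)\ \Big|\ \lambda_p\vdash m_p,\ \sum b(\lambda'_p)\le i\Big\}.$$

(2) *The closed subset $\bar J^n-V_{\delta-i-1}$ has dimension $g-c_{\mathbf m}(\delta-i)$. So do the presentation schemes of colength $i$, in the sense of* [6, (3.1)], *for the normalization map.*

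(3) *We have $c_{\mathbf m}(\delta-i)\le j$ if and only if $c_{\mathbf m}(\delta-j)\le i$.*

**Proof.** In (3.2.2), we may restrict to those $\nu$ whose components are decreasing. The numbers $a_u=\nu^p_u+1$ then form an arbitrary partition $\lambda_p'$ of $m_p$. By (3.2.1),
$$\operatorname{ht}\nu^p=\binom{m_p}2-b(\lambda'_p),\qquad q(\nu^p)=\sum_u\binom{a_u}2=b(\lambda_p).$$
Thus (1) holds, and (3) follows on transposing all the partitions.

The first assertion of (2) restates Theorem (5.1). By [6, (3.6) and (4.9)(2)], each presentation scheme of colength $i$ admits a finite map onto $\bar J^n-V_{\delta-i-1}$ for a suitable $n$. So the second assertion holds too.

**Corollary (5.3).** *Assume $C$ is singular, and let $e$ be the largest multiplicity of a point of $C$. Then, for all $r$ and $k\ge0$,*
$$c_{\mathbf m}(k)\ge\frac k{e-1}\quad\text{and}\quad c_{\mathbf m}(k)\ge\frac{6k^2}{\sum_p(m_p^3-m_p)}.$$
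*Moreover, $c_{\mathbf m}(k)=1$ if and only if $1\le k\le e-1$.*

**Proof.** For $\nu\in\Lambda_m$, we have $\operatorname{ht}\nu=\sum\rho_i\nu_i$ where $\rho_i:=\frac{m-1}2-i$. Since $|\nu_i|\le\nu_i^2$, it follows that
$$\operatorname{ht}\nu\le(m-1)\,q(\nu),\quad\text{with equality for }\nu=\epsilon_0-\epsilon_{m-1}.\tag{5.3.1}$$
Now, $e=\max m_p$ and $q(\epsilon_0-\epsilon_{m-1})=1$. So the first and last assertions follow. The second results from the Cauchy–Schwarz inequality, as $\sum\rho_i^2=(m^3-m)/12$.

**Corollary (5.4).** *Let $e_Q$ be the multiplicity of $Q\in C$. For all $r$ and $k\ge0$, the set $\mathcal T^n-V_k$ has exactly $\sum_Q\max(e_Q-1-k,\,0)$ irreducible components of codimension $1$.*

**Proof.** By Lemmas (2.3) and (2.4) and Theorem (3.4), we must count the nonempty $P^\nu$ with $q(\nu)=1$ and $\operatorname{ht}\nu>k$. For such a $\nu$, one component $\nu^p$ has the form $\epsilon_i-\epsilon_j$, and the others vanish.

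If the type of a lattice has its first coordinate at most $0$, then the lattice is generated by $r$ elements, so is free. Its type is then $0$, and so are the types of all its transforms. Hence $p$ corresponds to a point $Q$ of $C$ itself, and $i=0$. So $\operatorname{ht}\nu=j$ and $1\le j\le e_Q-1$.

Conversely, each such pair $(Q,j)$ occurs. Indeed, $P$ is the product of the corresponding sets for the individual singular points, and we may take free modules away from $Q$. So we may assume $Q$ is the only singular point. Then $c_{\mathbf m}(j)=1$ by Corollary (5.3). So, by Theorems (5.1) and (3.4), some $P^\nu$ with $q(\nu)=1$ and $\operatorname{ht}\nu=j$ is nonempty. The count follows.

## 6. Arbitrary singularities

Now let $C$ be any integral projective curve, and let $r$ and $n$ remain arbitrary. The dimension count in Part (2) of the next lemma is modeled on the proofs of reducibility in [11] and [14].

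**Lemma (6.1).** *Let $k\ge0$.*

(1) *If $C$ has a point of multiplicity at least $k+2$, then $\operatorname{cod}(\mathcal T^n-V_k)\le1$.*

(2) *If $C$ has at least $k+1$ nonplanar points, then $\operatorname{cod}(\mathcal T^n-V_k)\le0$.*

**Proof.** Take distinct singular points $Q_i$, with completed local rings $R_i$ and multiplicities $e_i$. Take integers $k_i\ge1$. Let $K_i$ be the total ring of fractions of $R_i$, and $H_i$ the projective variety of submodules of length $k_i$ in $(K_i/R_i)^r$.

Consider the pairs $\mathcal E\subset\mathcal M$ such that $\mathcal E$ is locally free, $\mathcal M\in\mathcal T^n$, and $\mathcal M/\mathcal E$ has length $k_i$ at $Q_i$ and vanishes elsewhere. They form a family of dimension $r^2(g-1)+\sum\dim H_i$. The pairs with a given $\mathcal M$ lie in a Quot scheme of $\mathcal M$. Its tangent space at such a pair is $\operatorname{Hom}(\mathcal E,\mathcal M/\mathcal E)$, of dimension $r\sum k_i$. So the set $X$ of those $\mathcal M$ that occur satisfies
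$$\operatorname{cod}X\le\sum_i(rk_i-\dim H_i).\tag{6.1.1}$$

Suppose such an $\mathcal M$ is embedded in a locally free sheaf $\mathcal E'$ of rank $r$. At $Q_i$, the inclusion $\mathcal E\subset\mathcal E'$ is given by a matrix $u$ that is not invertible. Its cokernel has length $\ell(R_i/(\det u))$, which is at least $e_i$. Hence $\ell(\mathcal E'/\mathcal M)\ge\sum(e_i-k_i)$. Thus
$$X\cap V_k=\emptyset\quad\text{if }k<\sum_i(e_i-k_i).\tag{6.1.2}$$

If $k_i=1$, then $H_i=\mathbf P^{r\tau_i-1}$, where $\tau_i$ is the Cohen–Macaulay type of $R_i$. So the $i$th term in (6.1.1) is at most $1$, and it is at most $0$ if $R_i$ is not Gorenstein. Using a single point, we obtain (1).

Suppose $R_i$ is Gorenstein of embedding dimension $d\ge3$, and take $k_i=2$. By duality, $H_i$ parameterizes the quotients of $R_i^r$ of length 2. The ideals $I$ of colength 2 form a $\mathbf P^{d-1}$. For each $I$, the quotients isomorphic to $R_i/I$ form a family of dimension $2r-2$. So $\dim H_i\ge2r$, and the $i$th term in (6.1.1) is again at most $0$.

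To prove (2), use $k+1$ nonplanar points, with $k_i=2$ at the Gorenstein ones and $k_i=1$ at the others. Then $\operatorname{cod}X\le0$. The multiplicity of a point is at least its embedding dimension; so $e_i-k_i\ge1$. Hence (6.1.2) applies, and (2) holds.

**Theorem (6.2).** *Let $C$ be an integral projective curve, and let $k\ge0$. Consider these two conditions:*

(a) $\operatorname{cod}(\mathcal T^n-V_k)\ge2$;

(b) *every point of $C$ has multiplicity at most $k+1$.*

*Then the following statements hold.*

(1) *Condition* (a) *always implies* (b).

(2) *Condition* (b) *implies* (a) *if $C$ is locally planar, or if $k\le1$, or if $k=2$ and $C$ is Gorenstein.*

(3) *Given any nonplanar reduced curve singularity and any $k$, Condition* (a) *fails for some curve whose singularities are all isomorphic to the given one. In particular, for each $k\ge2$, Condition* (b) *does not imply* (a); *and for each $k\ge3$, it does not do so even for Gorenstein curves.*

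**Proof.** Statement (1) is Part (1) of Lemma (6.1).

Assume (b). If $C$ is smooth, then $V_0=\mathcal T^n$. If $C$ is singular and locally planar, then Theorem (5.1) and Corollary (5.3) yield
$$\operatorname{cod}(\mathcal T^n-V_k)=c_{\mathbf m}(k+1)\ge2.$$
In the other two cases of (2), $C$ is automatically locally planar. Indeed, let $R$ be a local ring of $C$ of multiplicity $e$, and $x$ a general element of its maximal ideal. Then $R/xR$ has length $e$. Its maximal ideal is principal if $e\le2$, and also if $e=3$ and its socle has length 1. Thus (2) holds.

For (3), take a curve with exactly $k+1$ singular points, all of the given type, and apply Part (2) of Lemma (6.1). The last assertions follow on using $\Bbbk[[t^3,t^4,t^5]]$ and the complete intersection $\Bbbk[[t^4,t^5,t^6]]$.

**Theorem (6.3).** *Let $C$ be an integral projective curve, and $\mathbf m$ a finite list of integers, each at least $2$. Fix $r$ and $n$. Then*
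$$\operatorname{cod}(\mathcal T^n-V_k)=c_{\mathbf m}(k+1)\quad\text{for all }k\ge0$$
*if and only if $C$ is locally planar and its multiplicity list is $\mathbf m$, up to order.*

**Proof.** Sufficiency is part of Theorem (5.1). Conversely, assume the equations hold. Since $c_{\mathbf m}(1)\ge1$, Part (2) of Lemma (6.1) with $k=0$ shows that $C$ is locally planar. Let $\mathbf m'$ be its multiplicity list. Then $c_{\mathbf m'}=c_{\mathbf m}$ by Theorem (5.1).

For real $\theta>0$, set
$$\Phi_{\mathbf m}(\theta):=\max_{\nu\in\Lambda_{\mathbf m}}\big(\operatorname{ht}\nu-\theta q(\nu)\big)=\max_{k\ge0}\big(k-\theta c_{\mathbf m}(k)\big).$$
The second expression shows that $\Phi_{\mathbf m}=\Phi_{\mathbf m'}$. The first shows that $\Phi_{\mathbf m}=\sum_p\Phi_{(m_p)}$. By (5.3.1), $\Phi_{(m)}(\theta)$ is positive for $\theta<m-1$, and zero for $\theta\ge m-1$.

Cancel the entries common to $\mathbf m$ and $\mathbf m'$. Suppose some remain, and let $m$ be the largest. At $\theta=m-\frac32$, one of the two remaining sums is positive and the other is zero, a contradiction. Hence the lists agree.

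**Example (6.4).** The curves in Part (3) of Theorem (6.2) have many singular points. However, one quadruple point suffices, and it may be taken to be a complete intersection. Set $O:=\Bbbk[[x]]$, fix $N\ge1$, and take $C$ with
$$A=O[y,z]/(y^2-x^Ny,\ z^2-x^Nz).$$
There are four smooth branches; so the multiplicity is 4, and $\bar A=O^4$. The elements $u:=y/x^N$ and $v:=z/x^N$ are idempotent, and $1,u,v,uv$ form an $O$-basis of $\bar A$. Since $1,x^Nu,x^Nv,x^{2N}uv$ form an $O$-basis of $A$, we have
$$\delta=4N\quad\text{and}\quad A\subset O+x^N\bar A.$$

Hence every $O$-module between $x^N\bar A^r$ and $\bar A^r$ is an $A$-module. Take the preimages of the free direct summands of rank $2r$ in $\bar A^r/x^N\bar A^r=(O/x^N)^{4r}$. They form an irreducible family of dimension $4r^2N=r^2\delta$. A general member generates $\bar A^r$, and has defect $2rN$. So, by Lemmas (2.3) and (2.4),
$$\operatorname{cod}(\mathcal T^n-V_k)\le0\quad\text{for all }k<2rN.$$
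Thus, even for a Gorenstein curve with one singular point, the least $k$ satisfying Condition (a) of Theorem (6.2) admits no upper bound in terms of the multiplicity.

## References

[1] A. Altman, A. Iarrobino, and S. Kleiman, *Irreducibility of the compactified Jacobian*, in "Real and complex singularities, Oslo 1976," Sijthoff & Noordhoff, 1977, 1–12.

[2] A. Ayyer and N. Sundaravaradan, *An area-bounce exchanging bijection on a large subset of Dyck paths*, arXiv:2401.14668.

[3] I. Cherednik, *Instanton slices and their superpolynomials*, arXiv:2607.25666.

[4] I. Cherednik and I. Philipp, *Modules over plane curve singularities in any ranks and DAHA*, arXiv:1711.07605.

[5] T. de Jong and D. van Straten, *Deformation theory of sandwiched singularities*, Duke Math. J. **95** (1998), 451–522.

[6] E. Esteves, M. Gagné, and S. Kleiman, *Abel maps and presentation schemes*, Comm. Algebra **28** (2000), 5961–5992; arXiv:math/9911069.

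[7] E. Esteves, M. Gagné, and S. Kleiman, *Autoduality of the compactified Jacobian*, J. London Math. Soc. (2) **65** (2002), 591–610.

[8] E. Gorsky and M. Mazin, *Compactified Jacobians and $q,t$-Catalan numbers, I*, J. Combin. Theory Ser. A **120** (2013), 49–63.

[9] Y. Huang, R. Jiang, and A. Oblomkov, *Quot scheme of points on torus knot singularities*, arXiv:2608.16086.

[10] O. Kivinen and M.-T. Q. Trinh, *The Hilb-vs-Quot conjecture*, arXiv:2310.19633.

[11] S. Kleiman and H. Kleppe, *Reducibility of the compactified Jacobian*, Compositio Math. **43** (1981), 277–280.

[12] A. Oblomkov, *Motivic polynomiality and elliptic Hall operators for plane branches*, arXiv:2612.10126.

[13] T. Puthenpurakal, *The Hilbert function of a maximal Cohen–Macaulay module*, Math. Z. **251** (2005), 551–573.

[14] C. Rego, *The compactified Jacobian*, Ann. Sci. École Norm. Sup. (4) **13** (1980), 211–223.

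[15] C. Rego, *Compactification of the space of vector bundles on a singular curve*, Comment. Math. Helv. **57** (1982), 226–236.

[16] J.-P. Serre, *Algebraic groups and class fields*, Graduate Texts in Math. **117**, Springer, 1988.
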